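\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\ord}{ord}
\newcommand{\gtemp}{\pi_1^{\mathrm{temp}}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\LL}{\mathbb L}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\oM}{\overline M}
\newcommand{\mc}{\mathcal}

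\begin{document}

\title{Cospecialization of the $(p')$-tempered fundamental group\\ in log smooth families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}
\subsection*{}
By Grothendieck's specialization theorem, the prime-to-$p$ fundamental group does not vary in a smooth and proper family. Over a non-archimedean field, André's tempered fundamental group \cite{An} refines the algebraic one: it also records the topological coverings of the Berkovich spaces of all finite étale coverings. This group does vary, since it tells a Tate curve from an elliptic curve with good reduction. Lepage found that, away from the residue characteristic $p$, the variation is governed by the log structure of a model. The natural maps, called cospecializations, go from the more degenerate fiber to the less degenerate one.

He treats semistable curves in \cite{L1}. In higher dimensions, his theorem \cite[th.~0.2]{L2} makes four assumptions:
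\begin{itemize}
\item the family is a proper polystable log fibration;
\item the polysimplicial sets of its fibers are interiorly free;
\item the base is log smooth over a discrete valuation ring;
\item the two points to be compared are discretely valued.
\end{itemize}
Later work has dealt with a single log smooth model over a non-discrete valuation ring. Its polystable modifications are constructed in \cite{ALPT}, and the profinite tame fundamental group is studied in \cite{AHLS}.

The logarithmic counterpart of Grothendieck's hypothesis is simply that the family be proper and log smooth. We show that, for such a family, the four assumptions can be replaced by exactness. We also show that exactness is unnecessary in characteristic $0$, and that it cannot be omitted in any positive characteristic.

\subsection*{}
Let $Y$ be a noetherian fs log scheme, and let $Y^{\tr}$ be the locus where its log structure is trivial. An \emph{analytic point} of $Y$ is a morphism $y:\Spec O_C\to Y$ sending the generic point into $Y^{\tr}$. Here $C$ is any algebraically closed field, complete for a non-trivial non-archimedean absolute value. The closed point gives a geometric point $\bar s$ of $Y$, the \emph{reduction} of $y$. A \emph{specialization} $y_2\to y_1$ is a specialization between the log reductions for the Kummer étale (két) topology; see \S\ref{sec:log}. For $X\to Y$ log smooth, $X_y$ denotes the smooth variety $X^{\tr}\times_Y\Spec C$.

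\begin{thm}\label{main}
Let $f:X\to Y$ be a proper log smooth morphism of noetherian fs log schemes, with geometrically connected fibers over $Y^{\tr}$. Assume one of the following:
\begin{itemize}
\item[(a)] $f$ is exact;
\item[(b)] every point of $Y$ has a generization of characteristic $0$ at which $\oM_Y^{\gp}$ has the same rank.
\end{itemize}
Let $y_2\to y_1$ be a specialization of analytic points with reductions $\bar s_2,\bar s_1$. Let $\LL$ be a set of primes not containing the characteristic of $\bar s_1$. Then there is a canonical continuous outer homomorphism
\[\gtemp(X_{y_1})^{\LL}\longrightarrow\gtemp(X_{y_2})^{\LL},\]
compatible with composition of specializations. It has dense image and lies over an isomorphism of the pro-$\LL$ algebraic fundamental groups. It is an isomorphism if $\bar s_1$ and $\bar s_2$ are in the same stratum, that is, if $\oM_{Y,\bar s_1}\simeq\oM_{Y,\bar s_2}$.
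\end{thm}

Polystable log fibrations are exact, so (a) covers the setting of \cite{L2}. Condition (b) holds for every log scheme over $\mathbf Q$. It also holds for every log scheme which is log smooth over $\ZZ$ or $\ZZ_p$ with the trivial log structure. The varieties $X_{y_i}$ need not be proper, and their ground fields may have different characteristics.

\begin{thm}\label{counter}
Let $p$ be a prime and $O_K=\overline{\mathbf F}_p[[\varpi]]$. There exist a projective log smooth $Y\to\Spec O_K$, a projective log smooth $X\to Y$, and analytic points $y,y'$ of $Y$ with the same reduction, with the following property. The varieties $X_y$ and $X_{y'}$ are connected surfaces and, for every $\LL\not\ni p$, the group $\gtemp(X_y)^{\LL}$ is pro-$\LL$, while $\gtemp(X_{y'})^{\LL}$ surjects onto $\ZZ/p$.
\end{thm}

So theorem~\ref{main} is false if both (a) and (b) are dropped. The example has equal characteristic, and we do not know whether there is one with $Y$ flat over $\ZZ_p$. With no hypothesis at all, only finitely many groups occur in a family (corollary~\ref{finite}).

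When $f$ is not exact, the combinatorial type of the skeleton of $X_y$ can jump while the reduction of $y$ stays fixed. Case (b) says that the fundamental groups do not see these jumps. It is a non-abelian analog of the theorem of Cattani and Kaplan \cite{CK} that the weight filtration is constant on the open monodromy cone. It rests on the following result.

\begin{thm}\label{gm}
Let $k$ be algebraically closed of characteristic $0$, and let $Z\to\Gm=\Spec k[t^{\pm1}]$ be smooth and proper with connected geometric fibers. Let $C$ be the completed algebraic closure of $k((t))$. Then the Berkovich space of every dense open subset of $Z_C$ is simply connected.
\end{thm}

We keep Lepage's general plan, which is to extend the finite coverings over the base and then to compare their skeleta. In place of polysimplicial sets we use generalized cone complexes \cite{Th,ACP}. We realize each \emph{point} of such a complex as a connected scheme, proper over the base. The Stein factorization argument that \cite{L2} applies to strata can be applied to these schemes. It then also controls the self-identifications of the cells, so interior freeness is not needed.

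To prove theorem~\ref{gm} we show that the $L^2$-Betti numbers of the dual complex vanish in positive degrees. For this we adapt the proof of the theorem of the fixed part of Griffiths and Schmid \cite{Sch}. Deducing simple connectedness from an $L^2$ Euler characteristic is a known device; see for instance \cite{Ta}.

\subsection*{}
Section 1 collects the tools and deals with finite coverings. Section 2 studies cone complexes in families, and section 3 compares them with Berkovich spaces. Theorem~\ref{gm} is proved in section 4, theorem~\ref{main} in section 5 and theorem~\ref{counter} in section 6.

\section{Preliminaries}

\subsection{Tempered fundamental group}\label{sec:temp}
Let a finite group $G$ act on a connected, locally contractible space $A$. We write $\pi_1(A,G)$ for the fundamental group of the homotopy quotient. It is an extension of $G$ by $\pi_1(A)$.

Fix a sequence of surjections $G_{i+1}\to G_i$ of finite groups. A \emph{tower} is a sequence of such $G_i$-spaces $A_i$, with equivariant maps $A_{i+1}\to A_i$ that are surjective on the groups $\pi_1(A_i,G_i)$. The \emph{group of the tower} is $\varprojlim\pi_1(A_i,G_i)$. By surjectivity, two systems of base points can be joined by compatible paths in the homotopy quotients. Hence a morphism of towers $(A_i)\to(A'_i)$ induces a well-defined outer homomorphism. It has dense image (resp.\ is an isomorphism) if all the maps $\pi_1(A_i)\to\pi_1(A'_i)$ are surjective (resp.\ bijective).

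Let $V$ be a connected smooth $C$-variety with a normal crossings compactification, and suppose that $\LL$ does not contain the characteristic of $C$. The pro-$\LL$ fundamental group of $V$ is topologically finitely generated (SGA~7, II.2.3.1). So there is a cofinal sequence of connected Galois coverings $V_i\to V$ whose groups $G_i$ are $\LL$-groups. The Berkovich spaces $V_i^{\an}$ are locally contractible \cite{Be99} and form a tower. The group of this tower is $\gtemp(V)^{\LL}$ \cite[\S1.1]{L2}. We use algebraic finite coverings; analytic ones give the same group if $V$ is proper or if $C$ has characteristic $0$ \cite{Lut}.

\subsection{Log schemes}\label{sec:log}
Log schemes are fs, and fiber products are taken in the fs category. They are noetherian, apart from limits and base changes to valuation rings. For an fs monoid $Q$ we put $\sigma_Q=\Hom(Q,\RR_{\ge0})$, and for a geometric point $\bar t$ we put $\sigma_{\bar t}=\sigma_{\oM_{\bar t}}$. The relative interior of a cone $\rho$ is $\rho^\circ$, and its linear span is $\langle\rho\rangle$. An analytic point $y$ with reduction $\bar s$ defines
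\[v(y)\in\sigma_{\bar s}^\circ,\qquad m\mapsto-\log|y^*m|.\]

Let $S$ be strictly local, with residue characteristic $p\ge0$. Choose a chart $P$ isomorphic to the stalk of $\oM_S$ at the closed point. We put
\[S_n=S\times_{\Spec\ZZ[P]}\Spec\ZZ[\tfrac1nP],\qquad T_n=T\times_SS_n,\qquad S_\infty=\varprojlim_{p\nmid n}S_n.\]
The schemes $S_n$ are strictly local. If $p=0$, a ``power of $p$'' will mean $1$. Analytic points lift along $S_n\to S$ and along log blow-ups.

If $S$ is the strict localization of $Y$ at the reduction of $y_1$, then $S_\infty$, pointed by a lifting of $y_1$, is the limit of the két neighborhoods of $y_1$. A specialization $y_2\to y_1$ is a lifting of $y_2$ to $S_\infty$. Equivalently, it is a $Y$-morphism between the two limits of két neighborhoods, so specializations can be composed.

We use the following facts about saturated morphisms \cite{Og,Ts}.
\begin{itemize}
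\item[(S1)] A log smooth saturated morphism $T\to S$ is flat with reduced geometric fibers, and its base changes commute with passage to underlying schemes. Let $\bar t$ lie over $\bar s$, and let $P=\oM_{\bar s}$. Then an étale neighborhood $U$ of $\bar t$ has a \emph{standard chart}. This is an injective saturated map $P\to Q$, with $\overline Q=\oM_{\bar t}$ and $Q^{\gp}/P^{\gp}$ free, such that $U$ is étale over $S\times_{\Spec\ZZ[P]}\Spec\ZZ[Q]$.
\item[(S2)] In a standard chart, let $H$ be a face of $Q$ and $F=H\cap P$. Then $F\to H$ is saturated \cite[\S1.2.3]{L2}. The map $P/F\to Q/H$ is local and saturated, hence exact, and injective on groups with torsion-free cokernel. In particular every face of $\sigma_Q$ maps onto a face of $\sigma_P$.
\item[(S3)] Let $T\to S$ be log smooth, with $S$ strictly local. For all sufficiently divisible $N$, there is a log blow-up $S'\to S_N$ such that $T\times_SS'\to S'$ is saturated. If $T\to S$ is exact, one can take $S'=S_N$ (\cite[A.3, A.4]{IKN}, \cite{FK}, \cite[II.3.4]{Ts}).
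\end{itemize}

We also use the following facts about két coverings.
\begin{itemize}
\item[(K1)] If $T$ is proper over a strictly local noetherian scheme, then $T$ and its closed fiber have the same két coverings \cite[cor.~2.3]{Or}. By spreading out, the két coverings of a proper log scheme over a separably closed field are unchanged by separably closed field extensions.
\item[(K2)] Any base change of $\Spec\mathbf F_p[\frac1pP]\to\Spec\mathbf F_p[P]$ is a universal homeomorphism and induces an equivalence of két sites \cite{Vi}.
\item[(K3)] A log blow-up induces an equivalence on két coverings. It induces an isomorphism on két cohomology with constant finite coefficients of invertible order (Fujiwara--Kato; see \cite[\S6]{Il} and \cite{Na}).
\item[(K4)] If $T$ is log regular and $|G|$ is invertible on $T$, then két $G$-torsors on $T$ are equivalent to étale $G$-torsors on $T^{\tr}$ \cite[th.~7.6]{Il}.
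\end{itemize}
Finally, a log regular scheme is normal, and it has a log blow-up which is regular with free monoids $\oM_{\bar t}$ \cite{Ni}.

\subsection{Specialization of log fundamental groups}
We need the constancy of the prime-to-$p$ fundamental group over an arbitrary base. Particular cases are in \cite{L1,L2}, and the analog for log Betti cohomology is in \cite{KN}. We give a proof in the generality required here.

\begin{prop}\label{fin}
Let $S$ be strictly local, and let $X\to S$ be proper and log smooth. Let $y$ be an analytic point of $S$, lifted to $S_\infty$. Let $G$ be a finite group of order prime to $p$, and write $\Tors$ for the groupoid of két $G$-torsors. Then
\[\varinjlim_{p\nmid n}\Tors(X_n)\longrightarrow\Tors(X_y)\]
is an equivalence.
\end{prop}

\begin{proof}
An affine étale $S_\infty$-scheme $U$ comes from an étale $S_n$-scheme $U_n$ for large $n$. Setting $\mc G(U)=\varinjlim_n\Tors(X\times_SU_n)$ defines a stack $\mc G$ on $S_\infty$. By (K1), its stalk at a geometric point $\bar s$ is $\varinjlim\Tors(X_{n,\bar s})$. By (K4), its stalk at the generic point of $y$ is $\Tors(X_y)$, which is equivalent to a finite groupoid.

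\emph{The saturated case.} We show that $\mc G(S_\infty)\to\mc G_{\bar\eta}$ is an equivalence for every geometric point $\bar\eta$. We may assume that $\bar\eta$ is the generic point of a local morphism $\Spec\bar R\to S_\infty$. Here $\bar R$ is the absolute integral closure of a complete discrete valuation ring $R$ with algebraically closed residue field. By (K1), it suffices to compare torsors on $X_{\bar R}$ and on $X_{\bar\eta}$, in the limit over $n$.

This can be checked on the strict localizations of $X_{\bar R}$ at the points of the closed fiber. Take a standard chart $P\to Q$, and write $Q_\infty=\bigcup_{p\nmid n}\frac1nQ$, and likewise for other monoids. Két torsors become étale once $Q_\infty$ is adjoined. By Galois descent, it is enough to prove the following. If $\mc V$ is a strict localization of $\Spec(\bar R\otimes_{\ZZ[P_\infty]}\ZZ[Q_\infty])$ at a point of the closed fiber, then $\mc V_{\bar\eta}$ is non-empty and connected, and its étale $G$-torsors are trivial.

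Let $F\subset P$ be the face of elements that are non-zero in $\bar R$. For a face $H\subset Q$ with $H\cap P=F$, let $\mc V_H\subset\mc V$ be the zero locus of $Q_\infty\setminus H_\infty$. The closed sets $\mc V_{H,\bar\eta}$ cover $\mc V_{\bar\eta}$. This finite family is stable under intersection, so it has a smallest member. It suffices to prove the assertion for each member, since trivializations that agree on the smallest one then glue.

The scheme $\mc V_H$ is a limit of strict localizations of the schemes $\Spec(R'\otimes_{\ZZ[\frac1nF]}\ZZ[\frac1nH])$, where $R'$ is a finite extension of $R$. By (S2), these underlie log schemes which are flat and log smooth over $R'$ with its standard log structure. They are therefore log regular, and $\mc V_{H,\bar\eta}$ is non-empty, normal and irreducible. By (K4), a $G$-torsor on $\mc V_{H,\bar\eta}$ comes from a két torsor on one of these strictly local schemes. That torsor is killed by extracting prime-to-$p$ roots of $H$ and of a uniformizer of $R'$, and these roots exist on $\mc V_H$.

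\emph{The general case.} Take $S'\to S_N$ as in (S3). For $m$ prime to $p$, let $S'_m=S'\times_{S_N}S_{Nm}$, and let $W_m$ be its closed fiber over $S_{Nm}$. Let $\mc G'$ be the stack on $\varprojlim S'_m$ defined as above, and let $W=\varprojlim W_m$. By (K1), (K2) and (K3), the groupoid $\mc G(S_\infty)$ is equivalent to that of the sections of $\mc G'$ over $W$.

By the saturated case, all the specialization functors of $\mc G'$ are equivalences. The scheme $W$ is connected with finitely many irreducible components, and every point of $\varprojlim S'_m$ specializes into $W$. So all the stalks are equivalent to the finite groupoid $\Tors(X_y)$, and $\mc G'|_W$ is locally constant.

By (K3), applied over the closed points of the $S_{Nm}$, the scheme $W$ is simply connected and $H^2(W,A)=0$ for $A$ finite abelian of order prime to $p$. Hence $\mc G'|_W$ is a disjoint union of gerbes with constant bands, given by subgroups of $G$. Gerbes with such a band are classified by $H^2$ of its center, so they are neutral. Thus $\mc G'|_W$ is constant, and its sections over $W$ are equivalent to any stalk.
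\end{proof}

\section{Cone complex of a log smooth family}
This section describes the cone complex of a log scheme as a set of connected components. Its behavior under base change then becomes a question about the connectedness of fibers.

\subsection{Cone complex of a log scheme}\label{sec:cone}
Let $T$ be a log scheme. Give every $T$-scheme $W$ the inverse image log structure. Let $E(T)(W)$ be the set of homomorphisms $u$ from $\oM_W$ to the constant sheaf $\RR_{\ge0}$ such that every local section $m$ of $M_W$ with $u(m)>0$ maps to $0$ in $O_W$. If $T$ has a chart $Q$, then
\[E(T)=\coprod_{u\in\sigma_Q}V(q\in Q:u(q)>0).\]
So in general $E(T)$ is an algebraic space, functorial in $T$. Its geometric points are the pairs $(\bar t,u)$ with $u\in\sigma_{\bar t}$. We endow it with the log structure $u^{-1}(0)$, which has the face $u^{-1}(0)\subset Q$ as a chart.

\begin{dfn}
The \emph{cone complex} $\Sigma(T)$ is the set $\pi_0(E(T))$, with the finest topology making all the maps $\sigma_{\bar t}\to\Sigma(T)$ continuous. For $u\in\Sigma(T)$, the corresponding component of $E(T)$ is denoted by $T(u)$.
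\end{dfn}

Call a chart $(U,Q)$ \emph{small} if there is a point $\bar t$ with $\overline Q=\oM_{\bar t}$ which lies on every irreducible component of each of the closed subschemes above. In that case $\Sigma(U)=\sigma_Q$. Every point has a small étale neighborhood.

Cover $T$ by finitely many small charts $U_a$, and cover the $U_a\times_TU_b$ by finitely many small charts $U_c$. Then $\Sigma(T)$ is the coequalizer of
\begin{equation}\label{pres}
\coprod_c\sigma_c\rightrightarrows\coprod_a\sigma_a.
\end{equation}
The arrows are isomorphisms of lattice cones onto faces. They generate a \emph{finite} groupoid of isomorphisms between the faces of the $\sigma_a$. We call these faces the cones of $\Sigma(T)$.

For a cone $\rho\ne0$, let $b_\rho$ be the sum of the primitive generators of its rays. The barycentric subdivision defined by the $b_\rho$ is preserved by the groupoid. It makes $\Sigma(T)$ a finite union of simplicial cones glued along faces. The maps $\sigma_{\bar t}\to\Sigma(T)$ are proper with finite fibers, and therefore each $T(u)$ is finite over $T$.

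Given a map $\phi$ defined on $\Sigma(T)$, we write $\Sigma(T)_B=\phi^{-1}(B)$.

\begin{lem}\label{convex}
Let $\phi$ be a map from $\Sigma=\Sigma(T)$ to a real vector space, linear on each cone. Let $B'\subset B$ be convex sets such that, for every cone $\rho$, if $\phi(\rho)$ meets $B$ then it meets $B'$. Then $\Sigma_{B'}\to\Sigma_B$ is a homotopy equivalence.
\end{lem}

\begin{proof}
If $0\in B$ then $0\in B'$, and both spaces contract onto the vertices of $\Sigma$. Suppose $0\notin B$. For each cone $\rho$ whose image meets $B'$, choose $c_\rho\in\rho\cap\phi^{-1}(B')$. By averaging, we make these choices invariant under the groupoid.

A point over $B$ is written $u=\sum\lambda_ib_{\rho_i}$, with $\lambda_i>0$ and $\rho_0\subsetneq\dots\subsetneq\rho_m$. Put
\[r(u)=\frac{\sum'\lambda_ic_{\rho_i}}{\sum'\lambda_i},\]
where the sums run over the indices for which $c_{\rho_i}$ is defined. The index $m$ is one of them. The map $r$ is continuous on the part of each cone over $B$, takes values over $B'$, and commutes with the groupoid. The linear homotopy from $u$ to $r(u)$ preserves both $\Sigma_B$ and $\Sigma_{B'}$.
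\end{proof}

\subsection{Base change and log blow-ups}

\begin{lem}\label{stein}
Let $T\to S$ be proper, log smooth and saturated, and let $u\in\Sigma(T)$ lie over $v\in\Sigma(S)$. Then $T(u)\to S(v)$ is proper, log smooth and saturated.

If the scheme $S(v)$ is simply connected, the geometric fibers of this map are non-empty and connected. Moreover, for every geometric point $(\bar s,v)$ of $S(v)$, the map $\Sigma(T_{\bar s})_v\to\Sigma(T)_v$ is then a homeomorphism.
\end{lem}

\begin{proof}
The map is proper because $T(u)$ is finite over $T$ and $S(v)$ is finite over $S$. In a standard chart, put $H=u^{-1}(0)$ and $F=v^{-1}(0)$. Then $T(u)$ is étale over $S(v)\times_{\Spec\ZZ[F]}\Spec\ZZ[H]$. By (S2), the map $F\to H$ is saturated, and $H^{\gp}/F^{\gp}$ embeds in the free group $Q^{\gp}/P^{\gp}$. This gives the first assertion.

By (S1), the Stein factorization of $T(u)\to S(v)$ is a finite étale covering of $S(v)$ (SGA~1, X.1.2). It is connected, so it has degree one if $S(v)$ is simply connected. The fiber of $E(T)\to E(S)$ at $(\bar s,v)$ is the part of $E(T_{\bar s})$ over $v$. Hence $\Sigma(T_{\bar s})_v\to\Sigma(T)_v$ is bijective. It is also continuous and proper.
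\end{proof}

\begin{lem}\label{blowup}
Let $T'\to T$ be a log blow-up. Then $\Sigma(T')\to\Sigma(T)$ is a homeomorphism. If $T$ is strictly local, every $T'(u)$ is simply connected.
\end{lem}

\begin{proof}
The description in charts shows that $E(T')\to E(T)$ is proper. We claim that its geometric fibers are non-empty, connected and simply connected.

Near $\bar t$, the blow-up is given by a fan subdividing $\sigma_{\bar t}$. Let $\mc P$ be the poset of the cones of this fan that contain $u$ and meet $\sigma_{\bar t}^\circ$. Up to nilpotents, the fiber at $(\bar t,u)$ is the union of the torus orbits $O_\rho$ for $\rho\in\mc P$. Each $\overline O_\rho$ is a complete normal rational variety, so it is simply connected (SGA~1, XI.1.2). A finite étale covering of the fiber is therefore described by a functor from $\mc P$ to finite sets and bijections.

Let $\Omega$ be the intersection of $\sigma_{\bar t}^\circ$ with a small ball around $u$. It is stratified by the sets $\Omega\cap\rho^\circ$ for $\rho\in\mc P$, and such a functor is a locally constant sheaf on $\Omega$. Since $\Omega$ is non-empty and convex, $\mc P$ is non-empty and connected, and the functor is constant. This proves the claim.

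Thus $\Sigma(T')\to\Sigma(T)$ is bijective, and it is continuous and proper. If $T$ is strictly local then so is $T(u)$, and the last assertion follows from proper base change for finite étale coverings.
\end{proof}

\begin{dfn}\label{prep}
Let $S$ be strictly local. A proper log smooth morphism $T\to S$ is \emph{prepared} if there are a power $q$ of $p$ and a log blow-up $S'\to S_q$ such that $T'=T\times_SS'\to S'$ is saturated. When $T\to S$ is exact, we require $S'=S_q$.
\end{dfn}

By (S3), for any proper log smooth $T\to S$, the morphism $T_n\to S_n$ is prepared for all sufficiently divisible $n$ prime to $p$.

\begin{lem}\label{same}
In definition~\ref{prep}, the map $\Sigma(T')\to\Sigma(T)$ is a homeomorphism. Moreover $\Sigma(S')=\sigma_P$, and all the $S'(v)$ are simply connected.
\end{lem}

\begin{proof}
By lemma~\ref{blowup}, only the map $\Sigma(T_q)\to\Sigma(T)$ has to be examined. The components of $E(T_q)$ and of $E(T)$ are proper over the henselian scheme $S$. So they correspond bijectively to the components of the closed fibers. On the closed fibers, the finite map $E(T_q)\to E(T)$ is bijective on geometric points, by (K2). Hence $\Sigma(T_q)\to\Sigma(T)$ is a proper continuous bijection.
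\end{proof}

\section{Comparison with the Berkovich space}
We now identify the fibers of the cone complex with the homotopy types of the analytic fibers. The deformation is the one introduced by Berkovich for polystable models \cite[\S5]{Be99}; see also \cite{Th}. We check that it applies to every log smooth saturated model.

\subsection{Skeleton of a saturated model}
Let $T\to S$ be proper and log smooth, and let $y$ be an analytic point of $S$ with reduction $\bar s$. By properness, a point $x\in T_y^{\an}$ defines an analytic point of $T$, and so a class $\trop(x)\in\Sigma(T_{\bar s})_{v(y)}$. This construction is functorial.

\begin{thm}\label{retract}
If $T\to S$ is moreover saturated, then $\trop:T_y^{\an}\to\Sigma(T_{\bar s})_{v(y)}$ is a homotopy equivalence.
\end{thm}

\begin{proof}
Put $v=v(y)$. Let $\mc T=T\times_S\Spec O_C$, where $\Spec O_C$ has the inverse image log structure. Cover the special fiber of $\mc T$ by finitely many affine étale $U=\Spec A$ with standard charts $P\to Q$ that are small on the special fiber. Thus $A$ is étale over $A_Q=O_C\otimes_{\ZZ[P]}\ZZ[Q]$.

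Let $\widehat U$ be the compact space of the multiplicative seminorms on $A$ that are bounded by $1$ and extend the absolute value of $O_C$. By properness and Hensel's lemma, $\coprod\widehat U\to\mc T_C^{\an}$ is a proper surjection. On the part of $\widehat U$ where no $q\in Q$ vanishes, $\trop(x)$ is the class of $q\mapsto-\log|q(x)|$. Hence $\trop$ is continuous and proper.

\emph{The deformation.} Choose $m_1,\dots,m_d\in Q^{\gp}$ forming a basis of $Q^{\gp}/P^{\gp}$, and let $a_i(q)$ be the coordinates of $q$ in this basis. By étaleness, the map $q\mapsto q\prod(1+z_i)^{a_i(q)}$ extends uniquely to a homomorphism of $O_C$-algebras
\[\delta:A\to A[[z_1,\dots,z_d]],\qquad h\mapsto\sum_\nu(\partial_\nu h)z^\nu,\qquad\partial_0=\mathrm{id}.\]
For $x\in\widehat U$ and $r\in[0,1]$, set
\[|h(x_r)|=\sup_\nu|\partial_\nu h(x)|\,r^{|\nu|}.\]
The chart and $h$ are defined over a noetherian subring of $O_C$, so the ideal generated by the $\partial_\nu h$ is finitely generated. The supremum is therefore a maximum over a finite set of indices which does not depend on $(x,r)$. In particular it is continuous in $(x,r)$. It is multiplicative in $h$ for $r<1$, being a Gauss norm, and so also for $r=1$. We have $x_0=x$, and $|q(x_r)|=|q(x)|$ for $q\in Q$.

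The homomorphism $\delta$ identifies $A[[z]]$ with the ring of the formal neighborhood of the log diagonal \cite[\S\S5--6]{Ka}. So a change of chart or of basis composes $\delta$ with an $A$-automorphism of $A[[z]]$ preserving the ideal $(z)$. Neither this automorphism nor its inverse increases the seminorms above. Hence $x_r$ does not depend on the choices, and it is compatible with étale maps. The local deformations therefore glue to a homotopy of $T_y^{\an}$ which preserves $\trop$.

\emph{The end of the deformation.} Let $u\in\sigma_Q$ lie over $v$. We claim that some $x\in\widehat U$ maps to $u$, and that $x_1$ is the same for all such $x$. Extension of $C$ is surjective on points, commutes with the deformation, and keeps the chart small. So we may assume $|C^*|=\RR_{>0}$.

Choose $c_i\in C$ with $|c_i|=e^{-u(m_i)}$. There is a natural map $A_Q\to B_0=O_C[(m_i/c_i)^{\pm1}]$. Put $B=A\otimes_{A_Q}B_0$, a smooth $O_C$-algebra. The points of $\widehat U$ over $u$ are those that come from the generic fiber of the completion $\widehat B$.

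Let $H=u^{-1}(0)$, so that $H\cap P=0$. The special fiber of $\Spec B_0$ maps to the orbit with character group $H^{\gp}$. Up to a translation, this map is the homomorphism of tori given by $H^{\gp}\to Q^{\gp}/P^{\gp}$. By (S2), it is surjective and its kernel is a torus. The preimage of the orbit in $U_{\bar s}$ is dense and open in $U_{\bar s}(u)$, which is normal and connected. It follows that the special fiber of $\Spec B$ is non-empty, smooth and connected. In particular $u$ is attained.

A non-zero $h\in\widehat B$ can be written $ch_0$, where $c\in O_C$ and $h_0$ has non-zero reduction. The $\partial_\nu$ extend to $\widehat B$. Up to units, they are the divided derivatives for the étale coordinates $m_i/c_i$. A non-zero function on a smooth connected variety has a non-zero Taylor series at every point. So $|h(x_1)|=|c|$ for every $x$ over $u$, which proves the claim.

Apply the claim to the charts of a presentation \eqref{pres}. We obtain a map $\iota:\Sigma(T_{\bar s})_v\to T_y^{\an}$ with $x_1=\iota(\trop(x))$. It is continuous because $\trop$ is a proper surjection. Then $\trop\circ\iota$ is the identity, and $\iota\circ\trop$ is homotopic to the identity.
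\end{proof}

\subsection{Comparison theorem}
A single cone complex now describes all the fibers over a strictly local base.

\begin{cor}\label{comp}
Let $S$ be strictly local and $T\to S$ prepared. For every analytic point $y$ of $S$, the map $\trop:T_y^{\an}\to\Sigma(T)_{v(y)}$ is a homotopy equivalence.
\end{cor}

\begin{proof}
Lift $y$ to $S'$; this does not change $T_y$. Apply theorem~\ref{retract} to $T'\to S'$, and then lemmas~\ref{stein} and~\ref{same}.
\end{proof}

\section{Smooth families over the multiplicative group}\label{sec:gm}
This section proves theorem~\ref{gm}. A reduced $\ell^2$-cohomology class of the dual complex will give a flat family of classes on the fibers, whose norms tend to $0$ with $t$. Hodge theory will force this family to vanish. For other work on the $L^2$ Hodge theory of infinite coverings, see \cite{Di,Ey}.

\subsection{Classes coming from the dual complex}
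By semistable reduction, after replacing $t$ by a root of $t$, we can extend $Z$ to a smooth variety, proper over $\mathbf A^1$, whose fiber $Z_0=\bigcup E_j$ is a reduced simple normal crossings divisor. We still call it $Z$. Let $\Delta$ be the dual complex of $Z_0$, and let $d$ be the dimension of the fibers. By \cite[th.~5.2, cor.~8.5]{Be99}, the Berkovich spaces in the theorem are homotopy equivalent to $\Delta$. To show that $\Delta$ is simply connected, we may assume $k=\CC$.

Let $\Gamma$ be a quotient of $\pi_1(\Delta)$, and regard $\ell^2\Gamma$ as a unitary local system. We write $\overline H^i$ for reduced cohomology, that is, cocycles modulo the closure of the coboundaries.

\begin{prop}\label{vanish}
For $i>0$, one has $\overline H^i(\Delta,\ell^2\Gamma)=0$.
\end{prop}

This implies the theorem. Indeed, the $L^2$ Euler--Poincaré formula \cite[th.~1.35]{Lu} then gives $\chi(\Delta)=1/|\Gamma|$, which is read as $0$ if $\Gamma$ is infinite. Comparing $\Gamma=1$ with $\Gamma=\pi_1(\Delta)$ gives $\pi_1(\Delta)=1$. From now on we fix $i$ with $1\le i\le d$.

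Let $s_j$ be the canonical section of $O(E_j)$, and choose hermitian metrics on these bundles. Small tubular neighborhoods $N_j$ of the $E_j$ form an open covering whose nerve, with one simplex for each component of each intersection, is $\Delta$. They cover $Z_D$ for a small disc $D$ around $0$. A subordinate partition of unity gives a map $Z_D\to\Delta$, well defined up to homotopy.

By Ehresmann's theorem, $Z_{D\setminus0}\to Z_{\CC^*}$ is a homotopy equivalence. So, up to homotopy, our map extends to
\[\gamma:Z_{\CC^*}\to\Delta.\]
This is the only use of smoothness over the whole of $\Gm$.

By Chow's lemma and resolution of singularities, there are a smooth projective variety $Z'$ over $\PP^1$ and a birational morphism $Z'_{\mathbf A^1}\to Z$. We can choose them, together with a cofinite set $U\subset\CC^*$, so that $Z'_U\to U$ is smooth, $Z'_t\to Z_t$ is birational for $t\in U$, and the remaining fibers have normal crossings support. Fix a Kähler form $\omega$ on $Z'$.

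\begin{lem}\label{inj}
For $t\in U$ near $0$, the map $\gamma^*:\overline H^i(\Delta,\ell^2\Gamma)\to\overline H^i(Z'_t,\ell^2\Gamma)$ is injective.
\end{lem}

\begin{proof}
We first show that $H^i(\Delta,V)\to H^i(Z'_t,V)$ is injective for every local system $V$ of complex vector spaces on $\Delta$, of any dimension. The map $Z'_t\to Z_t$ has degree one, so by Poincaré duality we may replace $Z'_t$ with $Z_t$.

The Milnor fibers have finite homotopy type, so $H^i(Z_t,V)=H^i(Z_0,V\otimes R\psi\CC)$, where $R\psi$ denotes nearby cycles. By \cite{St},
\[R\psi\CC\simeq\Omega^\bullet_{Z/D}(\log Z_0)\otimes O_{Z_0}.\]
So $\CC\to O_{Z_0}$ factors through $R\psi\CC$. It therefore suffices to show that $H^i(\Delta,V)\to H^i(Z_0,V\otimes O_{Z_0})$ is injective.

We argue as in the case of constant coefficients \cite{Fr}. On the closed stratum $E_\alpha$ attached to a simplex $\alpha$, the system $V$ is constant, with value $V_\alpha$. The target is computed by the Mayer--Vietoris and Dolbeault double complex $\bigoplus_\alpha V_\alpha\otimes A^{0,\bullet}(E_\alpha)$. The conjugates of holomorphic forms make up a double subcomplex on which $\bar\partial=0$. Its inclusion is a quasi-isomorphism, by Hodge theory on the smooth proper varieties $E_\alpha$. The row of $0$-forms is a direct summand of this subcomplex, and it is the cochain complex $C^\bullet(\Delta,V)$. This gives the injectivity.

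Now let $V$ be the space of all sequences in $\ell^2\Gamma$, modulo those tending to $0$. On a finite complex, a cocycle with values in $\ell^2\Gamma$ is a limit of coboundaries if and only if it becomes a coboundary with values in $V$. The lemma follows.
\end{proof}

For $t\in U$, let $\mathsf H_t=\overline H^i(Z'_t,\ell^2\Gamma)$. By \cite{Do}, this is the reduced $L^2$ de Rham cohomology of the $\Gamma$-covering of $Z'_t$. We give a class the $L^2$ norm of its harmonic representative, which is at most the norm of any other representative.

Fix $c\in H^i(\Delta,\ell^2\Gamma)$. The class $\gamma^*c$ on $Z'_U$ restricts to a flat, single-valued section $c_t\in\mathsf H_t$.

\begin{lem}\label{growth}
At each point of $\PP^1\setminus U$, with local parameter $\tau$, one has $\|c_t\|^2=O(|\log|\tau||^{i})$. At $0$, one has $\|c_t\|^2=O(|\log|t||^{-i})$.
\end{lem}

\begin{proof}
Cover the fiber $\tau=0$ by finitely many unit polydiscs on which $\tau=z_0^{a_0}\cdots z_r^{a_r}$, up to a constant factor. By symmetry, we consider the part of a nearby fiber where $|z_0|\le|z_j|$ for all $j\le r$. On it,
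\[\frac{dz_0}{z_0}=-\sum_{j=1}^r\frac{a_j}{a_0}\,\frac{dz_j}{z_j}.\]
So the projection to $(z_1,\dots,z_d)$ is at most $a_0$-to-one, and it distorts the metric by a bounded factor. For $j\le r$, the modulus $|z_j|$ is bounded below by a constant times $|\tau|$.

Let $\vartheta_j$ denote either $d\arg z_j$ for all $j\le r$, or $d\log|z_j|$ for all $j\le r$. Consider a product of $i$ one-forms, each of which is bounded or is some $\vartheta_j$. Eliminating $\vartheta_0$ shows that its squared norm is
\[O\Big(\sum_I\prod_{j\in I}|z_j|^{-2}\Big),\qquad I\subset\{1,\dots,r\},\quad|I|\le i.\]
The integral of this over the fiber is $O(|\log|\tau||^i)$.

The real oriented blow-up of $Z'$ along the components of $Z'\setminus Z'_U$ is a compact manifold with corners. It is homotopy equivalent to its interior $Z'_U$. So $\gamma^*c$ is represented by a smooth $\ell^2\Gamma$-valued form on it. Such a form is a combination, with bounded coefficients, of products as above with $\vartheta_j=d\arg z_j$. This gives the first estimate.

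For the second, put $\lambda_j=\log\|s_j\|/\log|t|$ on $Z_t$. Then $\sum\lambda_j\to1$ uniformly as $t\to0$. Fix a small $\epsilon>0$ and a smooth function $\chi\ge0$ which equals $0$ on $(-\infty,\epsilon]$ and $1$ on $[2\epsilon,\infty)$. For small $t$, the functions
\[\varphi_j=\frac{\chi(\lambda_j)}{\sum_l\chi(\lambda_l)}\]
form a partition of unity subordinate to $(N_j)$, and the denominator is at least $1$. Take a simplicial cocycle representing $c$. Then $c_t$ is represented by the Whitney form
\[\sum c_{j_0\dots j_i}\,\varphi_{j_0}\,d\varphi_{j_1}\wedge\dots\wedge d\varphi_{j_i}.\]
On $Z'$, each $\log\|s_j\|$ is locally a linear combination of the $\log|z_l|$, $l\le r$, plus a smooth function. So this form is $|\log|t||^{-i}$ times a bounded combination of products as above, with $\vartheta_j=d\log|z_j|$. Its squared $L^2$ norm is $O(|\log|t||^{-2i+i})$.
\end{proof}

\subsection{Variation of the $L^2$ Hodge structure}

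\begin{lem}\label{vhs}
The $\mathsf H_t$ form a flat bundle of Hilbert spaces $(\mathsf H,\nabla)$ on $U$. Its metric is smooth, and it has a smooth orthogonal decomposition $\mathsf H=\bigoplus_{a=0}^i\mathsf H^a$ such that
\[\nabla_t=D_t+\theta,\qquad\nabla_{\bar t}=D_{\bar t}+\theta^*.\]
Here $D$ is a metric connection preserving each $\mathsf H^a$, the operator $\theta$ is bounded and maps $\mathsf H^a$ to $\mathsf H^{a-1}$, and $\theta^*$ is its adjoint.
\end{lem}

\begin{proof}
The coverings of the fibers are complete Kähler manifolds. So their harmonic $L^2$ forms have Hodge and Lefschetz decompositions, and the harmonic projection preserves types \cite[\S1]{Gr}. Let $\mathsf H^a$ be the part of type $(a,i-a)$.

Near $t_0\in U$, trivialize the family differentiably, in such a way that the lift $\xi$ of $\partial_t$ has type $(1,0)$ along $Z'_{t_0}$. The space of $L^2$ forms, its subspace of closed forms, and the closure $\mathsf B$ of the exact forms are then independent of $t$. Only the inner product $\langle A_t\,\cdot,\cdot\rangle$ and the type projectors vary, and they are smooth in operator norm.

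Let $\mathsf P$ be the orthogonal projection onto $\mathsf B$ at $t_0$. The orthogonal projection onto $\mathsf B$ at $t$ is $(\mathsf PA_t|_{\mathsf B})^{-1}\mathsf PA_t$, which is smooth in $t$. Hence harmonic representatives, the metric of $\mathsf H$ and the projectors onto the $\mathsf H^a$ are smooth. No spectral gap is needed for this.

Let $\alpha_t$ be a smooth family of harmonic forms of type $(a,i-a)$. At $t_0$, the derivative along $\partial_t$ of the type decomposition is given by contraction with the Kodaira--Spencer form $\bar\partial\xi$. So the closed form $\partial_t\alpha_t$ has components only in types $(a,i-a)$ and $(a-1,i-a+1)$. The same holds for its harmonic part. Thus $\nabla_t\mathsf H^a\subset\mathsf H^a\oplus\mathsf H^{a-1}$. By conjugation, $\nabla_{\bar t}\mathsf H^a\subset\mathsf H^a\oplus\mathsf H^{a+1}$.

In the trivialization, $\omega_t-\omega_{t_0}$ is the differential of a bounded form. So the Lefschetz decomposition is flat. By Stokes' formula for $L^1$ forms on a complete manifold, so is the pairing $\int\alpha\wedge\bar\beta\wedge\omega^{d-i}$. Rescale this pairing by a suitable constant on each Lefschetz summand. By the Hodge--Riemann relations, we get a flat hermitian form for which the $\mathsf H^a$ are orthogonal, and which is $(-1)^a$ times the metric on $\mathsf H^a$. Its flatness says that the diagonal part $D$ of $\nabla$ is metric and that the two off-diagonal parts are adjoint.
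\end{proof}

\begin{proof}[Proof of proposition~\ref{vanish}]
Suppose that the section $(c_t)$ is not zero. Let $a$ be the smallest index such that its component $s$ in $\mathsf H^a$ is not identically zero. Since $(c_t)$ is flat, we have $D_{\bar t}s=0$ and $\theta s=0$. Since $\nabla$ is flat, we have $[D_{\bar t},D_t]=\theta\theta^*-\theta^*\theta$. Therefore
\[\partial_t\|s\|^2=\langle D_ts,s\rangle,\qquad\partial_{\bar t}\partial_t\|s\|^2=\|D_ts\|^2+\|\theta^*s\|^2.\]
By the Cauchy--Schwarz inequality, $\log\|s\|$ is subharmonic on $U$.

By lemma~\ref{growth}, this function is bounded above by $O(\log|\log|\tau||)$ at each puncture. So it extends to a subharmonic function on $\PP^1$, and it is constant. By the same lemma it tends to $-\infty$ at $0$, which is a contradiction. Hence $c_t=0$. By lemma~\ref{inj}, the class $c$ vanishes in reduced cohomology.
\end{proof}

\section{Cospecialization of the $(p')$-tempered fundamental group}
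By corollary~\ref{comp}, the two analytic fibers to be compared are two fibers of one map $\Sigma(T)\to\sigma_P$. We will embed both in the preimage of a segment, and show that this preimage has the fundamental group of the less degenerate fiber.

\subsection{Cospecialization of skeleta}
Let $S$ be strictly local and $T\to S$ prepared, with $T'\to S'$ as in definition~\ref{prep}. Let $\Phi$ be the fan subdividing $\sigma=\sigma_P$ that defines $S'$. We consider
\[\phi:\Sigma=\Sigma(T')=\Sigma(T)\longrightarrow\sigma,\]
with the cone structure coming from $T'$. By (S2), every cone of $\Sigma$ maps onto a cone of $\Phi$.

For $v\in\sigma$, let $\rho_v$ be the smallest cone of $\Phi$ containing $v$. Then $S'(v)$ is the pullback of the closure of the orbit of $\rho_v$, with its toric log structure. Its cone complex is the star of $\rho_v$, taken modulo $\langle\rho_v\rangle$.

\begin{lem}\label{local}
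Let $v\ne w$ be points of $\sigma$ with $v\in\rho_w$. Let $u\in\Sigma_v$ and $Z=T'(u)$, and let $\bar w$ be the class of $w$ modulo $\langle\rho_v\rangle$.
\begin{itemize}
\item[(i)] The point $u$ has a basis of neighborhoods in $\Sigma_{[v,w]}$ whose intersections with $\Sigma_{(v,w]}$ are homotopy equivalent to $\Sigma(Z)_{\bar w}$.
\item[(ii)] The space $\Sigma(Z)_{\bar w}$ is non-empty and connected.
\item[(iii)] It is simply connected if $v,w\in\sigma_{\bar s}^\circ$ for a geometric point $\bar s$ of $S$ of characteristic $0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take a presentation \eqref{pres} for $T'$. The point $u$ has finitely many representatives $u'\in\sigma_a$. Let $\kappa_{u'}$ be the smallest face of $\sigma_a$ containing $u'$. The tangent cone of $\sigma_a$ at $u'$ is $\sigma_a+\langle\kappa_{u'}\rangle$. Let $\Theta$ be obtained by gluing these tangent cones along the corresponding ones for the $\sigma_c$.

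Since the groupoid is finite, a neighborhood of $u$ in $\Sigma$ is identified with a neighborhood of $0$ in $\Theta$. By homogeneity, small conical neighborhoods of $u$ meet $\Sigma_{(v,w]}$ in spaces homeomorphic to $\Theta_{w-v}\times(0,1)$.

The $U_a(u')$ are small charts of $Z$. Their cones are the images of the $\sigma_a$ modulo $\langle\kappa_{u'}\rangle$, and the same holds for the $U_c$. So we get a map $\Theta_{w-v}\to\Sigma(Z)_{\bar w}$. We construct a section of it on each cone.

The images of the barycenters $b_\kappa$, for $\kappa\supsetneq\kappa_{u'}$, define a barycentric subdivision of the quotient cone. Lifting them to the $b_\kappa$ gives a piecewise linear section $\varsigma_0$ of the quotient map. The linear maps $\langle\kappa_{u'}\rangle\to\langle\rho_v\rangle$ are surjective. By averaging, they have linear sections $\varsigma_1$ which are invariant under the groupoid. For $b$ over $\bar w$, put
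\[\varsigma(b)=\varsigma_0(b)+\varsigma_1\big(w-v-\phi\varsigma_0(b)\big).\]
This is a lifting of $b$ over $w-v$, compatible with all the gluings. The linear homotopy retracts $\Theta_{w-v}$ onto the image of $\varsigma$.

(ii) By lemmas~\ref{stein} and~\ref{same}, the map $Z\to S'(v)$ is proper, log smooth and saturated, with non-empty connected geometric fibers. The scheme $S'(v)(\bar w)$ is $S'(w)$, which is simply connected. Applying lemma~\ref{stein} to $Z\to S'(v)$ gives
\begin{equation}\label{fiber}
\Sigma(Z)_{\bar w}=\Sigma(Z_{\bar s'})_{\bar w}
\end{equation}
for every geometric point $\bar s'$ of $S'(w)$. For each geometric point $\bar z$ of $Z_{\bar s'}$, the fiber of $\sigma_{\bar z}$ over $\bar w$ is convex, and it is non-empty by (S2). As $Z_{\bar s'}$ is connected, (ii) follows.

(iii) By lemma~\ref{convex}, the homotopy type of $\Sigma(Z)_{\bar w}$ does not change when $w$ moves in $\rho_w^\circ$. So we may assume that $w$ is a lattice point. Lift $\bar s$ to $S_q$, and let $k$ be its field, which we take algebraically closed.

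Since $v\in\sigma_{\bar s}^\circ$, the fiber of $S'(v)$ over $\bar s$ is a \emph{complete} toric variety over $k$, whose fan lies in $\langle\sigma_{\bar s}\rangle/\langle\rho_v\rangle$. The point $\bar w$ is a one-parameter subgroup of its torus, and it extends to a map $\mathbf A^1_k\to S'(v)$. Take $C$ as in theorem~\ref{gm}, with $|t|=e^{-1}$. We obtain an analytic point $y$ of $S'(v)$ with $v(y)=\bar w$. By \eqref{fiber} and theorem~\ref{retract}, the space $\Sigma(Z)_{\bar w}$ is homotopy equivalent to $Z_y^{\an}$.

The pullback of $Z$ to $\Gm$ is proper and log smooth over a base with trivial log structure. A log blow-up with free monoids makes it smooth over $\Gm$, with connected geometric fibers. The fiber of this blow-up over $C$ contains $Z_y$ as a dense open subset. Theorem~\ref{gm} now gives (iii).
\end{proof}

We will use this through an elementary fact. Let $j:A'\to A$ be an open embedding of locally contractible spaces. Suppose that every point of $A\setminus A'$ has a basis of neighborhoods whose traces on $A'$ are non-empty and connected. Then $j_*$ preserves constant sheaves, so restriction of coverings to $A'$ is fully faithful. If the traces are also simply connected, then $j_*$ preserves locally constant sheaves, and restriction is an equivalence.

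\begin{prop}\label{segment}
Assume that $T\to S$ is exact or that $S$ satisfies condition (b). Let $\tau_0\subset\dots\subset\tau_m$ be faces of $\sigma$, each of the form $\sigma_{\bar s}$ for some geometric point $\bar s$ of $S$. Let $v_j\in\tau_j^\circ$, and let $K$ be the convex hull of the $v_j$. Then $\Sigma_{v_0}\to\Sigma_K$ induces an equivalence of fundamental groupoids. If $m=1$, restriction of coverings from $\Sigma_K$ to $\Sigma_{v_1}$ is fully faithful.
\end{prop}

\begin{proof}
Call an inclusion $B'\subset B$ of subsets of $\sigma$ \emph{neutral} if $\Sigma_{B'}\to\Sigma_B$ induces an equivalence of fundamental groupoids.

\emph{Inside one face.} Let $B\subset\tau_j^\circ$ be a convex set defined by finitely many linear inequalities. We claim that $\{w\}\subset B$ is neutral for all $w\in B$. In the exact case, $\Phi$ consists of the faces of $\sigma$, and the claim follows from lemma~\ref{convex}.

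Under (b), we can write $\tau_j=\sigma_{\bar s}$ with $\bar s$ of characteristic $0$. Each $v\in B$ has a basis of convex open neighborhoods $\Omega\subset B$ which meet only the cones of $\Phi$ that contain $v$. Let $w\in\Omega\setminus\{v\}$. By lemma~\ref{convex}, the inclusions
\[\{v\}\subset\Omega,\qquad\{v\}\subset[v,w],\qquad\{w\}\subset(v,w]\]
are neutral. By lemma~\ref{local}, so is $(v,w]\subset[v,w]$. Hence $\{w\}\subset\Omega$ is neutral for every $w\in\Omega$, and all the inclusions between such neighborhoods are neutral.

So the stack on $B$ which assigns to an open set $\Omega$ the coverings of $\Sigma_\Omega$ is locally constant. Its stalk at $w$ is the category of coverings of $\Sigma_w$. A locally constant stack on a convex set is constant, which proves the claim.

\emph{Across faces.} We argue by induction on the number of distinct $\tau_j$. The claim settles the case of a single face. Otherwise, let $\tau'$ be the largest $\tau_j$ different from $\tau_m$, and let $\ell$ be a linear form, non-negative on $\sigma$, which defines $\tau'$. Put
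\[K'=K\cap\tau',\qquad\Omega=K\cap\{\ell<\epsilon\}.\]
Since $K$ is compact, for small $\epsilon$ every cone of $\Phi$ that meets $\Omega$ also meets $K'$. So $K'\subset\Omega$ is neutral, by lemma~\ref{convex}. The sets $\Omega\setminus K'$ and $K\setminus K'$ are convex and lie in $\tau_m^\circ$, so the inclusion between them is neutral by the claim. By van Kampen's theorem, $\Omega\subset K$ is neutral. Finally $\{v_0\}\subset K'$ is neutral by induction. This proves the first assertion.

Let $m=1$ and $v_0\ne v_1$. By the claim, $\{v_1\}\subset(v_0,v_1]$ is neutral. Apply lemma~\ref{local}(i) and (ii) to $v_0$ and a nearby point $w$ of the segment. It shows that restriction of coverings from $\Sigma_K$ to $\Sigma_{(v_0,v_1]}$ is fully faithful.
\end{proof}

\subsection{Cospecialization morphisms of tempered fundamental groups}

\begin{proof}[Proof of theorem~\ref{main}]
Let $S$ be the strict localization of $Y$ at $\bar s_1$. Both $y_1$ and $y_2$ are lifted to $S_\infty$. Put $v_j=v(y_j)\in\sigma=\sigma_{\bar s_1}$.

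By proposition~\ref{fin}, the varieties $X_{y_1}$ and $X_{y_2}$ have the same $G$-torsors, naturally in the finite $\LL$-group $G$. This identifies their pro-$\LL$ fundamental groups. It also provides integers $n_1|n_2|\cdots$ prime to $p$ and a compatible sequence of két $G_i$-torsors $T^i\to X_{n_i}$ whose restrictions to each $X_{y_j}$ form a cofinal sequence of connected Galois $\LL$-coverings.

Each $T^i\to S_{n_i}$ is proper and log smooth. In case (a) it is exact, and in case (b) the base $S_{n_i}$ satisfies (b). After enlarging the $n_i$, we may assume that all these morphisms are prepared. We get maps
\[(T^i_{y_1})^{\an}\xrightarrow{\ \trop\ }\Sigma(T^i)_{[v_1,v_2]}\xleftarrow{\ \trop\ }(T^i_{y_2})^{\an},\]
which are $G_i$-equivariant and commute with the transition maps.

By corollary~\ref{comp} and proposition~\ref{segment}, the middle space is connected, the right map is bijective on $\pi_1$, and the left map is surjective on $\pi_1$. So these are morphisms of towers. By \S\ref{sec:temp}, they define an outer homomorphism
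\[\gamma_{12}:\gtemp(X_{y_1})^{\LL}\to\gtemp(X_{y_2})^{\LL}\]
over $\varprojlim G_i$, with dense image. If $\bar s_1$ and $\bar s_2$ are in the same stratum, then $v_1$ and $v_2$ both lie in $\sigma^\circ$. The left map is then also bijective on $\pi_1$, and $\gamma_{12}$ is an isomorphism.

Two choices of $(n_i,T^i)$ are dominated by a third, and $\Sigma$ and $\trop$ are functorial. Hence $\gamma_{12}$ does not depend on these choices.

Now let $y_3\to y_2$ be a second specialization, and let $K\subset\sigma$ be the convex hull of $v_1,v_2,v_3$. For $j=1,2,3$, the maps $\trop$ define an outer homomorphism $\iota_j$ from $\gtemp(X_{y_j})^{\LL}$ to the group of the tower $(\Sigma(T^i)_K)$. By proposition~\ref{segment}, $\iota_3$ is an isomorphism. By construction, $\iota_1=\iota_2\gamma_{12}$ and $\iota_1=\iota_3\gamma_{13}$.

To compute $\gamma_{23}$, we may use the pullbacks $\widetilde T^i$ of the $T^i$ to suitable strictly local két neighborhoods of $y_2$. The natural maps $\Sigma(\widetilde T^i)_{[v_2,v_3]}\to\Sigma(T^i)_K$ commute with $\trop$, so $\iota_2=\iota_3\gamma_{23}$. Therefore $\gamma_{13}=\gamma_{23}\gamma_{12}$.
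\end{proof}

\begin{rem}
In case (a), lemma~\ref{convex} shows that the right map above is a homotopy equivalence. We then get cospecialization maps between the full homotopy types of all the Galois $\LL$-coverings, and they are equivalences along a stratum.
\end{rem}

\begin{cor}\label{finite}
Let $f:X\to Y$ be any proper log smooth morphism of noetherian fs log schemes, with geometrically connected fibers over $Y^{\tr}$. As $y$ runs through the analytic points whose residue characteristic is not in $\LL$, the groups $\gtemp(X_y)^{\LL}$ fall into finitely many isomorphism classes.
\end{cor}

\begin{proof}
Analytic points lift along surjective étale maps and log blow-ups. So by \cite{FK} we may assume that $f$ is exact. We may also replace $Y$ by the closure of $Y^{\tr}$, so that every point is the reduction of an analytic point. Choose analytic points $y_j$ reducing to the finitely many generic points of the strata. Every $y$ receives a specialization $y_j\to y$ inside one stratum, and theorem~\ref{main} applies.
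\end{proof}

\section{A counterexample in characteristic $p$}
Let $k=\overline{\mathbf F}_p$, and give $\PP^1_k$ the coordinate $t$ and the log structure of $\{0,\infty\}$. We construct a log smooth family of surfaces over $\PP^1$ whose Berkovich fibers near $0$ are not simply connected, and we deduce theorem~\ref{counter}. The surfaces are Artin--Schreier twists of a fixed elliptic surface, a classical source of wild fibers \cite{KU}. The difficulty is to obtain a log smooth model at $t=\infty$.

\subsection{Construction of the family}
Choose a smooth projective connected curve $B$ over $k$ and an elliptic curve over $k(B)$ with non-constant $j$-invariant, semistable reduction, and a rational point $e$ of order $p$. Let $J\to B$ be its minimal regular model. We call the points of bad reduction \emph{cusps}. Since $j$ is surjective, there are a cusp $b_\infty$ and a supersingular point $b_0$.

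\begin{lem}\label{function}
There is a function $g$, regular on $B\setminus\{b_\infty\}$, with the following properties. It has a pole at $b_\infty$ and vanishes at the other cusps. At each non-supersingular point $b$, either $\ord_bg$ is prime to $p$, or $g$ is a unit and $dg(b)\ne0$.
\end{lem}

\begin{proof}
Choose $g_1$ regular on $B\setminus\{b_\infty\}$, with a pole of order prime to $p$. Since $k=\overline{\mathbf F}_p$, there is a function $\psi$ whose divisor is a positive multiple of $b_0-b_\infty$. Let $A$ be the finite set of the non-supersingular points $b\ne b_\infty$ that are cusps or zeros of $dg_1$. For $b\in A$, the integer $n_b=1+\ord_bdg_1$ is prime to $p$.

For each $l$, the expansion of $\psi^{pl}g_1$ at $b\in A$ is a $p$-th power $c_b^p$ plus a term of order exactly $n_b$. By Riemann--Roch, there is a function $h$, regular outside $b_\infty$, such that $\ord_b(h-c_b)\ge n_b$ for all $b\in A$. The order of its pole can be bounded independently of $l$.

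Take $g=\psi^{pl}g_1-h^p$ with $l$ large. Its pole has order prime to $p$, and $\ord_bg=n_b$ for $b\in A$. At the remaining non-supersingular points, $dg=\psi^{pl}dg_1$ does not vanish.
\end{proof}

A formal group of height one has no non-zero $p$-torsion point over a reduced $k$-algebra. So the section $e$ meets the zero section exactly over the supersingular points. At such a point $b$, let $m_b$ be the intersection multiplicity, and put $n_b=1+\ord_bdg$, which is prime to $p$. Pulling back the elliptic curve by the absolute Frobenius of $B$ multiplies the $m_b$ by $p$, and it changes neither the cusps nor the supersingular points. Keeping $g$ fixed, we may therefore assume that
\begin{equation}\label{ineq}
p(p-1)m_b>n_b\qquad\text{for all supersingular }b.
\end{equation}

Let $\mc K$ be the closure of $\langle e\rangle$ in the Néron model. It is a finite flat group scheme acting freely on $J$. The quotient $J'=J/\mc K$ is again regular and semistable over $B$. Outside the supersingular fibers, $J\to J'$ is an étale $\ZZ/p$-torsor. At a cusp, $e$ is not in the identity component, so it rotates the polygon without fixing any component or node. Thus $J\to J'$ splits over every point of a singular fiber.

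Give $B$ the log structure defined by the zeros and the pole of $g$ and by the supersingular points. Give $J'$ the log structure defined by the fibers over these points. Then $J'\to B$ is log smooth. Choose a log blow-up $W\to J'\times\PP^1$ on which each of
\[t^pg\qquad\text{and}\qquad\varepsilon_b=t^pu^{n_b+pm_b}\]
lies locally in $M_W$ or has its inverse in $M_W$. The second condition is imposed over each supersingular point $b$, with $u$ a uniformizer at $b$.

Let $Z$ be the normalization of $W$ in the Artin--Schreier extension whose class is the sum of the class of $J\to J'$ and the class of $t^pg$. We give $Z$ the log structure defined by the preimage of $W^{\tr}$.

\begin{prop}\label{logsmooth}
The morphism $Z\to\PP^1$ is projective and log smooth.
\end{prop}

\begin{proof}
Projectivity is clear. Differentials will be log differentials relative to $\PP^1$. Étale locally at a point $x\in W$, write the extension as $z^p-z=\Psi$. We first show that $Z$ is log smooth above $x$ in two cases.

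\emph{Case 1: $\Psi=\varphi/\nu^p$, with $\nu\in M_W$ and $\varphi\in O_W$, where $\nu(x)\ne0$ or $d\varphi(x)\ne0$.} Consider the hypersurface $z^p-\nu^{p-1}z=\varphi$ in $W\times\mathbf A^1$, with the log structure coming from $W$. The differential of its equation is non-zero above $x$, so it is log smooth over $\PP^1$. It is then log regular, hence normal, and it coincides with $Z$ as a log scheme.

\emph{Case 2: $\Psi=1/\mu$, with $\mu\in M_W$ and $d\log\mu(x)\ne0$.} Let $\Lambda$ be the projective line with the log structure of $\{\infty\}$. By \cite[prop.~3.12]{Ka}, the map $(\Psi,t):W\to\Lambda\times\PP^1$ is log smooth near $x$. Consider its base change by the finite Kummer map $\Lambda\to\Lambda$, $z\mapsto z^p-z$. This base change is log smooth over $\Lambda\times\PP^1$, and so over $\PP^1$. As in case 1, it coincides with $Z$.

Suppose that $x$ lies over a non-supersingular point. Then $J\to J'$ is étale locally trivial, and we can take $\Psi=t^pg$. If $\Psi\in M_W$, we are in case 1 with $\nu=1$. Otherwise we are in case 2, because $d\log g(x)\ne0$ by lemma~\ref{function}.

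Suppose now that $x$ lies over a supersingular point $b$. Write $m,n,\varepsilon$ for $m_b,n_b,\varepsilon_b$. Étale locally, we can choose $u$ so that $g=c^p+u^n$ with $c$ regular. By \cite{TO}, near $b$ the group $\mc K$ is the kernel of $z\mapsto z^p-u^{m(p-1)}z$ on $\mathbf G_a$. So $J\to J'$ is locally given by an equation $z^p-u^{m(p-1)}z=\xi$. Since $J_b$ is smooth, $d\xi$ does not vanish on $J'_b$. Hence $(d\xi,d\log u)$ is a basis of the differentials at $x$.

The functions $t^pc^p$ and $tc$ have the same Artin--Schreier class. So we can take
\[\Psi=u^{-pm}(\xi+\varepsilon+c\beta),\qquad\beta=tu^{pm}.\]
We have $\beta^p=\varepsilon u^r$, where $r=p(p-1)m-n$ is positive by \eqref{ineq}.

If $\varepsilon\in M_W$ at $x$, then $\beta\in M_W$ by saturation, and $\beta(x)=0$. The differential of $\xi+\varepsilon+c\beta$ at $x$ is $d\xi+n\varepsilon\,d\log u$, which is not zero. We are in case 1 with $\nu=u^m$.

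Otherwise, $\varepsilon^{-1}$ lies in $M_W$ and vanishes at $x$. The same holds for $\beta\varepsilon^{-1}$, since its $p$-th power is $\varepsilon^{1-p}u^r$. Then
\[1/\Psi=\varepsilon^{-1}u^{pm}\,(1+\xi\varepsilon^{-1}+c\beta\varepsilon^{-1})^{-1}\]
lies in $M_W$. Its logarithmic differential at $x$ is $-n\,d\log u$, which is not zero. We are in case 2.
\end{proof}

\subsection{Tempered fundamental groups of the fibers}
Let $C$ be the completed algebraic closure of $k((\varpi))$. For $t\in C^*$, let $V_t$ be the fiber of $Z^{\tr}$ over $t$.

\begin{lem}\label{fibers}
The surface $V_t$ is connected. If $|t|<1$, then $V_t^{\an}$ has a connected topological covering with group $\ZZ/p$. If $p\notin\LL$, then $\gtemp(V_1)^{\LL}$ is pro-$\LL$.
\end{lem}

\begin{proof}
Let $\widetilde V_t=V_t\times_{J'}J$, an étale $\ZZ/p$-torsor over $V_t$. It is an open subset of $J\times_BB_t$, where $B_t\to B_C$ is the covering $z^p-z=t^pg$. The curve $B_t$ is irreducible, because the pole of $g$ has order prime to $p$. The generic fiber of $J\to B$ is geometrically irreducible. So $\widetilde V_t$ and $V_t$ are connected.

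Let $|t|<1$ and $x\in V_t^{\an}$. On $V_t$, the torsor $\widetilde V_t$ is the pullback of $J\to J'$, and it also has the class of $-t^pg$. Consider the reduction in $J'$ of the image of $x$.
\begin{itemize}
\item If it lies over $b_\infty$, then $J\to J'$ is étale and split there. By Hensel's lemma, the torsor splits over $\mc H(x)$.
\item If it does not, then $|t^pg(x)|<1$. Again the torsor splits over $\mc H(x)$.
\end{itemize}
By \cite[th.~3.4.1]{Be93}, it follows that $\widetilde V_t^{\an}\to V_t^{\an}$ is a topological covering.

The fiber $Z_1$ is proper and log smooth over $\Spec k$ with the trivial log structure. By proposition~\ref{fin}, every connected Galois $\LL$-covering of $V_1$ comes from a connected két covering $T$ of $Z_1$. By theorem~\ref{retract}, its Berkovich space is homotopy equivalent to the whole of $\Sigma(T)$, which contracts onto its vertex. So $\gtemp(V_1)^{\LL}$ is the pro-$\LL$ algebraic fundamental group.
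\end{proof}

\begin{proof}[Proof of theorem~\ref{counter}]
Let $Y=\PP^1_{O_K}$, with coordinate $x$. Give it the log structure defined by the special fiber and the sections $0$ and $\infty$. Let $Y'\to Y$ be the log blow-up of the point $x=\varpi=0$. The function $t=x/\varpi$ defines a morphism of log schemes $Y'\to\PP^1_k$. Put $X=Z\times_{\PP^1_k}Y'$.

By proposition~\ref{logsmooth}, and because $Y'\to Y$ is log étale, $X\to Y$ is projective and log smooth. Let $y$ and $y'$ be the analytic points $x=\varpi$ and $x=\varpi^2$. They have the same reduction, and $X_y=V_1$ and $X_{y'}=V_\varpi$. The $\LL$-tempered fundamental group surjects onto the topological one, so lemma~\ref{fibers} completes the proof.
\end{proof}

\begin{thebibliography}{AHLS}
\small
\bibitem[ACP]{ACP} D.~Abramovich, L.~Caporaso, S.~Payne, \emph{The tropicalization of the moduli space of curves}, Ann. Sci. ÉNS 48 (2015).
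\bibitem[AHLS]{AHLS} P.~Achinger, K.~Hübner, M.~Lara, J.~Stix, \emph{Tame fundamental groups of rigid spaces}, arXiv:2608.12601.
\bibitem[ALPT]{ALPT} K.~Adiprasito, G.~Liu, I.~Pak, M.~Temkin, \emph{Log smoothness and polystability over valuation rings}, arXiv:1806.09168.
\bibitem[An]{An} Y.~André, \emph{Period mappings and differential equations. From $\CC$ to $\CC_p$}, MSJ Memoirs 12, 2003.
\bibitem[Be1]{Be93} V.~Berkovich, \emph{Étale cohomology for non-Archimedean analytic spaces}, Publ. Math. IHÉS 78 (1993).
\bibitem[Be2]{Be99} V.~Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. 137 (1999).
\bibitem[CK]{CK} E.~Cattani, A.~Kaplan, \emph{Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure}, Invent. Math. 67 (1982).
\bibitem[Di]{Di} P.~Dingoyan, \emph{Some mixed Hodge structure on $l^2$-cohomology of covering of Kähler manifolds}, arXiv:1006.2784.
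\bibitem[Do]{Do} J.~Dodziuk, \emph{De Rham--Hodge theory for $L^2$-cohomology of infinite coverings}, Topology 16 (1977).
\bibitem[Ey]{Ey} P.~Eyssidieux, \emph{Towards a $L^2$ cohomology theory for Hodge modules on infinite covering spaces}, arXiv:2203.06950.
\bibitem[Fr]{Fr} R.~Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. 118 (1983).
\bibitem[Gr]{Gr} M.~Gromov, \emph{Kähler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. 33 (1991).
\bibitem[Il]{Il} L.~Illusie, \emph{An overview of the work of K.~Fujiwara, K.~Kato, and C.~Nakayama on logarithmic étale cohomology}, Astérisque 279 (2002).
\bibitem[IKN]{IKN} L.~Illusie, K.~Kato, C.~Nakayama, \emph{Quasi-unipotent logarithmic Riemann--Hilbert correspondences}, J. Math. Sci. Univ. Tokyo 12 (2005).
\bibitem[KN]{KN} T.~Kajiwara, C.~Nakayama, \emph{Higher direct images of local systems in log Betti cohomology}, J. Math. Sci. Univ. Tokyo 15 (2008).
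\bibitem[KaF]{FK} F.~Kato, \emph{Integral morphisms and log blow-ups}, arXiv:2101.09104.
\bibitem[KaK]{Ka} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.
\bibitem[KU]{KU} T.~Katsura, K.~Ueno, \emph{On elliptic surfaces in characteristic $p$}, Math. Ann. 272 (1985).
\bibitem[Le1]{L1} E.~Lepage, \emph{Covers in $p$-adic analytic geometry and log covers I}, Ann. Inst. Fourier 63 (2013).
\bibitem[Le2]{L2} E.~Lepage, \emph{Coverings in $p$-adic analytic geometry and log coverings II}, arXiv:0903.2349.
\bibitem[Lüc]{Lu} W.~Lück, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.
\bibitem[Lüt]{Lut} W.~Lütkebohmert, \emph{Riemann's existence problem for a $p$-adic field}, Invent. Math. 111 (1993).
\bibitem[Na]{Na} C.~Nakayama, \emph{Logarithmic étale cohomology, II}, Adv. Math. 314 (2017).
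\bibitem[Ni]{Ni} W.~Nizio\l, \emph{Toric singularities: log-blow-ups and global resolutions}, J. Algebraic Geom. 15 (2006).
\bibitem[Og]{Og} A.~Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge Univ. Press, 2018.
\bibitem[Or]{Or} F.~Orgogozo, \emph{Erratum et compléments à l'article ``Altérations et groupe fondamental premier à $p$''}.
\bibitem[Sc]{Sch} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).
\bibitem[St]{St} J.~Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. 31 (1976).
\bibitem[Ta]{Ta} S.~Takayama, \emph{Simple connectedness of weak Fano varieties}, J. Algebraic Geom. 9 (2000).
\bibitem[TO]{TO} J.~Tate, F.~Oort, \emph{Group schemes of prime order}, Ann. Sci. ÉNS 3 (1970).
\bibitem[Th]{Th} A.~Thuillier, \emph{Géométrie toroïdale et géométrie analytique non archimédienne}, Manuscripta Math. 123 (2007).
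\bibitem[Ts]{Ts} T.~Tsuji, \emph{Saturated morphisms of logarithmic schemes}, Tunisian J. Math. 1 (2019).
\bibitem[Vi]{Vi} I.~Vidal, \emph{Morphismes log étales et descente par homéomorphismes universels}, C. R. Acad. Sci. Paris 332 (2001).
\end{thebibliography}

\end{document}
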